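# Every Plane Curve Singularity Occurs on a Rational Curve Meeting a Cubic at One Point

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A virtual count of rigid rational curves gives their true number only when the curves are sufficiently simple. On a general Calabi–Yau target one expects them to be so. For a general K3 surface, Chen proved that the rational curves in the primitive class are nodal [C2], and he conjectured the same in all classes [C1].

Let $C\subset\mathbf P^2$ be a smooth cubic and $H$ the class of a line. Xu [X] proved that, in each degree $k$, the rational curves meeting $C$ set-theoretically in one point form a finite non-empty set, and he asked for their exact number. The contact point $P$ satisfies $3kP\sim kH$, so it is a torsion point when a flex is taken as origin.

In low degree these curves behave as expected. For $k=3$ they are nodal unless $C$ is the Fermat cubic [X], [R], [T]. For $k=4$, $C$ general and $P$ of order 12, they are nodal away from $P$ [T, Corollary 4.3]. The curves with a single branch at $P$ have been counted virtually in all degrees [G], [Bo], and at primitive points of a general cubic this count is expected to be enumerative [CGKT]. We show that the full set of curves in Xu's problem obeys no such genericity principle.

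**Theorem 1.** *Let $C$ be any smooth plane cubic, $P\in C$ any torsion point, and $\Xi$ any germ of a reduced plane curve. Then there are infinitely many rational curves $D$ with $D\cap C=\{P\}$ whose germ at some point outside $C$ is equisingular to $\Xi$. If the branches of $\Xi$ have Puiseux parametrizations with rational coefficients, this germ can be made analytically isomorphic to $\Xi$.*

These curves are rigid and the cubic has one modulus. Nevertheless, singularities of arbitrarily high codimension persist on the very general cubic. One cannot ask for all analytic types, since by [X] there are only countably many such curves.

To see what this means for the count, let $V_k$ be the closure of the set of rational plane curves of degree $k$. Its degree is Kontsevich's number $N_k$. Xu observed that the members of $V_k$ cutting out $3kP$ on $C$ number $N_k$, when counted with their intersection multiplicities $\mu$.

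**Theorem 2.** *Let $D$ be a rational curve of degree $k$ with $D\cap C=\{P\}$, whose branches at $P$ have contact orders $a_1,\dots,a_r$ with $C$. Then*
$$\mu(D)=\frac{(3k)!}{a_1!\cdots a_r!}\,e(D)$$
*for a positive integer $e(D)$. If all branches of $D$ are smooth, then $e(D)=1$. In general $e(D)\ge 1+\sum_B(\operatorname{mult}B-1)$, where $B$ runs over all branches of $D$.*

**Corollary.** *For every smooth cubic and every torsion point on it, the numbers $e(D)$ are unbounded.*

Thus no choice of the cubic reduces the multiplicities in Xu's question to their combinatorial part. We do not determine the exact number of curves. Our construction controls neither the degree nor the number of branches at $P$, so it leaves the expectation of [CGKT] open.

The method is to allow, at first, all rational curves that meet $C$ only in torsion points. This class is preserved by many Cremona transformations fixing $C$ pointwise. Their commutators let us prescribe jets, a map ramified along $C$ turns jets into singularities, and multiplication in a pencil of cubics finally collects all contact points into one.

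The Cremona transformations involved are classical (see [Bl]). Prescribing jets by shears is familiar for automorphisms of $\mathbb C^n$ [F]. Fibrewise multiplication was used to produce rational curves on K3 surfaces in [BT] and [Ba], and it appears for the plane in [DL]. Theorem 2 follows the deformation arguments of [FGS] and [T].

The ground field is $\mathbb C$. Rational curves are reduced and irreducible.

## 1. Shear and jet lemmas

Fix a flex $O$ as origin of $C$, and let $T$ be the torsion subgroup. A *unit* is a non-zero rational function on $C$ whose divisor is supported in $T$. By Abel's theorem, the orders of a unit can be prescribed on any finite subset of $T$.

Let $R\subset\mathbb C$ be the ring generated by the quotients $u(a)/u(b)$, where $u$ is a unit and $a,b\in T$ lie outside its divisor. These quotients belong to $R^\times$. A unit is *normalized* if one, and hence each, of its finite non-zero values on $T$ lies in $R^\times$.

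**Lemma 1.** *The ring $R$ contains $\mathbb Q$. In suitable affine coordinates, $C$ is a smooth cubic*
$$y^2=f(x)=\kappa\,x(x-1)(x-\lambda)$$
*over $R$, the points of $T$ are pairwise disjoint $R$-sections, and the units $x-x(b)$, $b\in T\setminus\{O\}$, are normalized. Let $t$ be the parameter at $p\in T$ with $dt=dx/y$. Then the expansion at $p$ of a normalized unit lies in $t^lR[[t]]^\times$ for some $l\in\mathbb Z$.*

*Proof.* Let $n\ge2$, let $b$ have order $n+1$, and take $c\in T\setminus\{O,\pm b\}$. The unit $(x(nz)-x(c))/(x(z)-x(c))$ equals $1$ at $b$ and $n^{-2}$ at $O$. Hence $\mathbb Q\subset R$.

Choose $x$ to take the values $0,1$ at two points of order two, and scale $y$ to take the value $1$ at some torsion point. Then $x$ and $y$ are normalized. So is $x-x(b)$, since it equals $x$ or takes the value $-x(b)\in R^\times$. It follows that $\kappa,\lambda,\lambda-1\in R^\times$ and that the affine torsion points have coordinates in $R$. Any two of them differ in one coordinate by an element of $R^\times$.

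Let $u$ be a normalized unit. By Abel's theorem over $R$ [KM, Theorem 2.1.2], the line bundle of its divisor comes from $\operatorname{Spec}R$. It is trivial along any section $a\in T$ outside the divisor. So there is a function over $R$ with this divisor and with value $u(a)$ at $a$, and this function is $u$. q.e.d.

Given $q\in T$, write $\bar z=-q-z$ for the third point of $C$ on the line $qz$. Call $z$ *$q$-regular* if $q,z,\bar z$ are distinct. The other points are torsion and finite in number. A given $z$ is $q$-regular for all but finitely many $q$.

For $q$-regular $z$, let $v\mapsto\pi_q(z,v)$ be the parametrization of the line $qz$ sending $0,\infty,1$ to $z,\bar z,q$. For example,
$$\pi_O(z,v)=\Bigl(x(z),\ y(z)\frac{1+v}{1-v}\Bigr).$$
The map $\pi_q:C\times\mathbf P^1\dashrightarrow\mathbf P^2$ is birationally the quotient by $(z,v)\mapsto(\bar z,1/v)$. It is étale where $z$ is $q$-regular and $v\neq1$.

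Put $\omega=dx\wedge dy/(y^2-f(x))$. Over the $q$-regular points, $\pi_q^*\omega$ has simple poles along $v=0,\infty$ and no others. Taking the residue gives
$$\pi_q^*\omega=\text{const}\cdot dt\wedge dv/v.\tag{1}$$

If $p\in T$ is $q$-regular, then $q,p,\bar p$ are disjoint sections over $R$. So $\pi_q$ is defined and étale over $R$ along $(p,0)$, and it gives formal coordinates $(t,v)$ over $R$ at $p$, in which $C$ is $v=0$. When $2p\ne O$, the coordinates at $p$ will be those given by $\pi_O$.

A *$q$-unit* is a unit with $u(\bar z)=1/u(z)$, for instance $w(z)/w(\bar z)$ with $w$ a unit. It equals $\pm1$ where $z=\bar z$, so it is normalized. It defines a Cremona transformation, the *shear*
$$S(q,u):\ \pi_q(z,v)\longmapsto\pi_q(z,u(z)v).$$
We call the shear *regular at* $p\in T$ if $p$ is $q$-regular and $u(p)\ne0,\infty$. In that case the shear and its inverse $S(q,1/u)$ are local isomorphisms at $p$, defined over $R$, which fix $C$ pointwise and preserve $\omega$. The shear acts on the normal bundle of $C$ by the *multiplier* $u$.

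Call a rational curve *special* if it meets $C$ only in points of $T$.

**Lemma 2.** *Let $\Phi$ be the rational self-map of $\mathbf P^2$ induced through $\pi_q$ by*

(a) *$(z,v)\mapsto(z,u(z)v^m)$, with $u$ a $q$-unit and $m\ge1$; or*

(b) *$(z,v)\mapsto(Nz,v)$, with $q=O$ and $N\ge1$.*

*If $D$ is special and is not a line through $q$, then $\Phi(D)$ is special. In case* (a), *every $q$-regular point of $\Phi(D)\cap C$ lies on $D$ or on the divisor of $u$.*

*Proof.* The coordinate $z$ is not constant along $D$, so $\Phi(D)$ is a rational curve. Let $a\in\Phi(D)\cap C$ be $q$-regular. After a base change, some branch of $D$ lifts to an arc $(z(\tau),v(\tau))$ in $C\times\mathbf P^1$ whose image is centred at $(a,0)$.

In case (a) we have $z(0)=a$. If $u(a)\neq0,\infty$, then $v(0)=0$, so $a\in D$. In case (b) we have $v(0)=0$, so $z(0)\in D\cap C$ and $a=Nz(0)$ is torsion. q.e.d.

Now fix distinct points $p_1,\dots,p_r\in T\setminus\{O\}$ of odd order, and a finite set $A\subset T$ containing them. Let $G$ be the group generated by the shears that are regular at every point of $A$. It takes special curves through $p_1$ to special curves through $p_1$. This follows from Lemma 2, together with the fact that such a shear preserves the line $qp_1$.

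For $j\ge1$, let $G_j\subset G$ consist of the elements which at each $p_i$ have the form
$$(t,v)\longmapsto\bigl(t+c_i(t)v^j+O(v^{j+1}),\ v+O(v^{j+1})\bigr).$$
Sending such an element to $c=(c_1,\dots,c_r)$ is a homomorphism $G_j\to R[[t]]^r$. Denote its image by $B_j$.

**Lemma 3.** *For every $j\geq 1$, the map $B_j\to R^r$, $c\mapsto c(0)$, is surjective.*

*Proof.* Let $\Lambda\subset R[[t]]^r$ be the ring generated by the expansions of the multipliers of elements of $G$. Conjugating $G_1$ by an element with multiplier $u$ multiplies $c$ by $u$. Hence $B_1$ is a $\Lambda$-module.

*1.* Let $e\in T$, and let $w$ be a unit with no zero or pole on $A\cup(A+e)$. Then
$$\frac{w(z)}{w(z+e)}=\frac{w(z)}{w(-q-z)}\cdot\frac{w(-q-z)}{w(z+e)}$$
is the product of a $q$-unit and a $(q+e)$-unit. For almost all $q\in T$ both shears are regular on $A$, so this function is a multiplier.

Given a generator $u(a)/u(b)$ of $R$, choose $n\ge1$ killing $A$, and take $w(z)=u(nz+a)$ and $ne=b-a$. The resulting multiplier has the value $u(a)/u(b)$ at every $p_i$. So the ring $\Lambda(0)\subset R^r$ of constant terms contains the diagonal copy of $R$.

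*2.* For $b,d\in T$ consider the $O$-unit
$$\varphi(z)=\varphi_{b,d}(z)=\frac{x(z-d)-x(b)}{x(z+d)-x(b)}.\tag{2}$$
We choose $b,d$ so that $2d\ne O$ and so that the zeros and poles of numerator and denominator avoid the finitely many points used below. The function $x(z-d)-x(z+d)$ has simple zeros at the four points of $C[2]$ and no other zeros. By Lemma 1 it is a normalized unit, and so is $\varphi-1$.

By step 1, each $\varphi_l(z)=\varphi(z-p_l)$ is a multiplier. The expansion of $\varphi_l-1$ lies in $tR[[t]]^\times$ at $p_l$. At $p_i$ with $i\neq l$ it lies in $R[[t]]^\times$, because $2(p_i-p_l)\ne O$. The products $\prod_{l\ne i}(\varphi_l-1)$ therefore show that $\Lambda(0)=R^r$. Moreover, every component of
$$\psi=\prod_l(\varphi_l-1)\in\Lambda$$
lies in $tR[[t]]^\times$.

*3.* Take general $h,h'\in T$, and put $q=2h$ and $q'=2h'$. Then $u=\varphi(z+h)$ is a $q$-unit and $u'=\varphi(z+h')$ is a $q'$-unit. Their shears lie in $G$, and $u(p_i)-1$ and $u'(p_i)-1$ lie in $R^\times$.

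At $p_i$, the lines $qp_i$ and $q'p_i$ have directions $(\theta,1)$ and $(\theta',1)$. They are distinct modulo every maximal ideal of $R$, so $\theta-\theta'\in R^\times$. The differentials of the two shears at $p_i$ are
$$\begin{pmatrix}1&\theta(u-1)\\0&u\end{pmatrix},\qquad\begin{pmatrix}1&\theta'(u'-1)\\0&u'\end{pmatrix}.$$
Their commutator belongs to $G_1$. Up to a factor in $R^\times$, its coefficient $c^0_i(0)$ is $(\theta-\theta')(u-1)(u'-1)$ evaluated at $p_i$. This is invertible, so the submodule $\Lambda c^0\subset B_1$ proves the case $j=1$.

*4.* By (1), the leading term of an element of $G_j$ with coefficient $c$ is the vector field
$$c\,v^j\partial_t-\tfrac1j\,c'\,v^{j+1}\partial_v.$$
Taking the bracket of two such fields, we see that the commutator of elements of $G_1$ and $G_j$, with coefficients $a$ and $c$, lies in $G_{j+1}$ and has coefficient
$$\pm\tfrac{j+1}{j}\,(ac'-j\,a'c).$$
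For $a=\psi c^0$ its constant term is $\mp(j+1)a'(0)c(0)$, and $a'(0)\in(R^\times)^r$. The lemma follows by induction on $j$. q.e.d.

**Lemma 4.** *Let $h_1,\dots,h_r\in vR[[v]]$ and $M\ge1$. There is a special curve $D$ with $D\cap A=\{p_1,\dots,p_r\}$ whose germ at $p_i$ is a single smooth branch $t=h_i(v)+O(v^M)$.*

*Proof.* Choose $q\in T$ such that the points of $A$ are $q$-regular and $A\cap\bar A=\emptyset$. Choose a $q$-unit $u$ with simple zeros at the $p_i$ and no other zero or pole on $A$. The curve $z\mapsto\pi_q(z,u(z))$ is birational to $C/(z\sim\bar z)=\mathbf P^1$. It passes through a $q$-regular point $z\in C$ exactly when $u(z)=0$. So it is special and meets $A$ as required.

By Lemma 1, its germ at $p_i$ has the form $t=g_i(v)$ with $g_i\in vR[[v]]$. Suppose $g_i\equiv h_i \pmod{v^j}$ for all $i$. An element of $G_j$ adds $c_i(0)v^j+O(v^{j+1})$ to $g_i$, so by Lemma 3 we can reach a congruence modulo $v^{j+1}$. Repeat until $j=M$. q.e.d.

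The last two lemmas will remove unwanted branches.

**Lemma 5.** *Let $q\in T$, let $A\subset T$ be any finite set, and let $M\ge0$. Let $z_0\in C$ satisfy $z_0\ne\bar z_0$ and $z_0,\bar z_0\notin A$. Then there is a $q$-unit $u$ with $|u(z_0)|\neq1$ and with $u=1+O(t^{M+1})$ at every point of $A$.*

*Proof.* After translating by a half of $q$, we may assume $q=O$. Let $L\geq 1$ kill $A$, and also $z_0$ if $z_0$ is torsion. For $0\le l\le M+1$ put $n_l=1+lL$ and $e_l=(-1)^l\binom{M+1}{l}$. Then $\sum e_ln_l^i=0$ for $0\le i\le M$.

For an $O$-unit $w$ with no zero or pole on $A$, set
$$u(z)=\prod_l w(n_lz)^{e_l}.$$
Multiplication by $n_l$ fixes each point of $A$ and multiplies $t$ by $n_l$. Expanding $\log w$ gives $u=1+O(t^{M+1})$ on $A$.

If $z_0$ is torsion, let $w$ have a simple zero at $z_0$. Then $u(z_0)=\prod n_l^{e_l}>0$. Up to sign, its logarithm is an $(M+1)$-st difference of the function $s\mapsto\log(1+sL)$, and this is non-zero by the mean value theorem.

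If $z_0$ is not torsion, take $w=\varphi_{b,d}$ as in (2). Then $u(z_0)$ is a rational function of $(b,d)\in C\times C$. It is not constant, because exactly one factor vanishes along $b=z_0-d$. Since $T\times T$ is dense in the classical topology, some admissible pair $(b,d)$ gives $|u(z_0)|\ne1$. q.e.d.

**Lemma 6.** *Let $W$ be a group of $q$-units, and let $D$ be an irreducible curve which is not a line through $q$. Let $\Sigma$ be a finite set of points $\pi_q(z,v)\notin C$, each with $z$ $q$-regular and with $|u(z)|\neq1$ for some $u\in W$ (zeros and poles are allowed). Then $S(q,u)(D)$ misses $\Sigma$ for some $u\in W$.*

*Proof.* We may assume that $W$ is finitely generated. Let $\sigma=\pi_q(z_0,v_0)\in\Sigma$. The strict preimage of $D$ in $C\times\mathbf P^1$ has finitely many branches over $z_0$. If $\sigma\in S(q,u)(D)$, then $u(z)v$ takes the value $v_0$ at the centre of one of them.

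For a fixed branch, the set of such $u$ is empty or a coset of $\{u\in W: u(z_0)=1\}$. This subgroup has infinite index. A finitely generated abelian group is not a finite union of cosets of subgroups of infinite index. q.e.d.

## 2. Proof of Theorem 1

The equisingularity class of $\Xi$ is determined by the characteristic exponents of its branches and their mutual orders of contact. Choose Puiseux series for the branches which realize these orders, and truncate them far out. Replace the non-zero coefficients by positive rational numbers, keeping equal coefficients equal and distinct ones distinct. The class does not change. So it is enough to prove the analytic statement for a germ $\Xi$ with branches
$$(X,Y)=(\tau^{n_i},Y_i(\tau)),\qquad Y_i\in\tau\,\mathbb Q[[\tau]],\quad i=1,\dots,r.\tag{3}$$

We shall show that the point where $D$ has the germ $\Xi$ can be taken outside any given curve $Z$. This also yields infinitely many curves $D$.

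*Proof of Theorem 1.*

*1. Reduction to a flex.* Suppose $P$ is not a flex, and choose $d\geq2$ with $dH\sim3dP$. Blow up $P$ to get $\mathbf F_1$, and perform $2d-2$ elementary transformations, each centred at the point $P$ of the strict transform of $C$. The curve $C$ stays smooth and anticanonical. So the result is $\mathbf F_e$ with $e\le2$ and $e$ odd, and it contracts to a second plane.

Both planes are dominated by the surface obtained by blowing up $2d-1$ times at $P$ along $C$. Let $E_0,\dots,E_{2d-2}$ be its total exceptional classes. The line class of the second plane has square $1$, has degree $1$ on $H-E_0$, and is orthogonal to $H-E_0-E_i$ for all $i\geq1$. It is therefore
$$dH-(d-1)E_0-E_1-\dots-E_{2d-2}.$$
Its restriction to $C$ is $dH-(3d-3)P\sim3P$. So $P$ is a flex in the second plane.

The first contraction is an isomorphism away from $P$. Hence a curve meeting $C$ only at $P$ in the second plane also does so in the first. Enlarging $Z$ to contain the locus where the two planes are not isomorphic, we may assume $P=O$.

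*2. Choice of a point.* Let $C_s$ be the cubic $y^2=f(x)+s$, with origin $O$. Choose $p_0=(x_0,y_0)\in T\setminus\{O\}$ of odd order such that $C_{-f(x_0)}$ is smooth. For a parameter $\nu$ put
$$Q=\pi_O(p_0,\nu^2),\qquad \eta=\frac{2y_0\nu}{1-\nu^2},\qquad s=\eta^2.$$
The points $Q$ and $Q_e=(e,\eta)$, for $e\in\{0,1,\lambda\}$, lie on $C_s$.

Over $\mathbb C(\nu)$, the points $Q$ and $Q\pm Q_e$ have infinite order. Indeed, at $\nu^2=-1$ the point $Q$ specializes to a point of order two on a smooth fibre. Specialization is injective on torsion and $2Q\neq O$, so $Q$ is not torsion. The substitution $\nu\mapsto-\nu$ exchanges $Q+Q_e$ and $Q-Q_e$. If one of them were torsion, so would be their sum $2Q$.

The field $k_0=\mathbb Q(\kappa,\lambda,x_0,y_0)$ is finitely generated. Merel's theorem [M] bounds the torsion of elliptic curves over number fields of bounded degree. By specializing at a Zariski dense set of points of bounded degree on a model of $k_0$, it also bounds the torsion of elliptic curves over $k_0$. So we can fix $\nu\in\mathbb Q\setminus\{0,\pm1\}$ such that $C_s$ is smooth, $C_s\not\subset Z$, and
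$$Q\ \text{ and }\ Q\pm Q_e\ \text{ have infinite order on } C_s.\tag{4}$$

**Lemma 7.** *There is a special curve $D'$, not a line through $O$, whose germ at $Q$ is isomorphic to $\Xi$.*

*3. Collecting the contact points.* We grant Lemma 7 for the moment. For each $O$-unit $u$ with $u(p_0)=1$, the set $\{|u|=1\}\subset C$ is real algebraic. By Lemma 5, the intersection of all these sets lies in $\{\pm p_0\}\cup C[2]$. By the Noetherian property, finitely many of the units give the same intersection. Let $W$ be the group they generate.

Choose an even integer $K>0$ which kills $D'\cap C$ and all zeros and poles of the generators of $W$. By (4), we may replace $K$ by a multiple so that the point $KQ\in C_s$ is not on $Z$. Put
$$\Sigma=(Q+C_s[K])\setminus\{Q\}.$$
By (4), $\Sigma$ contains none of the points $O$, $\pm Q$, $\pm Q_e$. So it misses the line at infinity and the lines $x=x_0,0,1,\lambda$. It also misses $C$, since $s\ne0$.

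Lemma 6 now gives $u\in W$ such that $D''=S(O,u)(D')$ misses $\Sigma$. This shear and its inverse are local isomorphisms fixing $Q$, so $D''$ still has the germ $\Xi$ at $Q$. By Lemma 2, $D''\cap C\subset C[K]$.

Let $\mathcal C$ be the family of the smooth cubics $y^2=f(x)+\text{const}$. The complement of its zero section is an open subset of the plane containing $C\setminus\{O\}$. Fibrewise multiplication by $K$ is a finite étale map $\mathcal C\to\mathcal C$. Let $D\subset\mathbf P^2$ be the closure of the image of $D''$ under this map. It is a rational curve, and $D\cap C=\{O\}$ because $K$ kills $D''\cap C$.

The fibre of the multiplication map over $KQ$ is $\Sigma\cup\{Q\}$, which meets $D''$ only at $Q$. Hence the germ of $D$ at $KQ$ is isomorphic to $\Xi$. q.e.d.

It remains to construct $D'$.

*Proof of Lemma 7.*

*1. The map.* Choose an odd $N$ with $N^2\ge r$, and distinct points $p_1,\dots,p_r$ with $Np_i=p_0$. They have odd order, and $p_i\neq-p_j$ for all $i,j$. Put
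$$m=(n_1\cdots n_r)^2,\qquad k_i=1-m/n_i.$$
Every prime factor of $m$ divides $m/n_i$, so $k_i$ is prime to $m$.

Choose $O$-units $u_1,u_2$ of orders $k_i$ and $-1$, respectively, at each $p_i$. Write $u_1=\gamma_it^{k_i}+\cdots$ at $p_i$, with $\gamma_i\in R^\times$. Through $\pi_O$, define
$$\Phi_1(z,v)=(z,u_1(z)v^m),\qquad\Phi_2(z,v)=(Nz,u_2(z)v).$$
Take coordinates $(X,Y)$ at $Q$ by $t=NX$ and $v=\nu^2(1+Y)$, and place the germ (3) there.

Its $i$-th branch is the image under $\Phi_2$ of the arc $\beta_i$ at $p_i$ given by
$$t=\tau^{n_i},\qquad v=\nu^2\,\frac{1+Y_i(\tau)}{u_2(t)}=a_i\tau^{n_i}+\cdots.$$
This arc is defined over $R$, and $a_i\in R^\times$.

Choose $l_i$ with $l_ik_i\equiv1\pmod m$, and put $b_i=(a_i/\gamma_i)^{l_i}$. Apply Lemma 3 with $A=\{p_1,\dots,p_r\}$ and $j=1$. It gives $g\in G_1$ such that, for every $i$, the arc $g^{-1}\beta_i$ has the form
$$t_i(\tau)=b_i\tau^{n_i}+\cdots,\qquad v_i(\tau)=a_i\tau^{n_i}+\cdots.$$
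Then
$$\frac{v_i(\tau)}{u_1(t_i(\tau))}=(a_i/\gamma_i)^{1-l_ik_i}\,\tau^m(1+\cdots).$$
The constant is an $m$-th power in $R^\times$, and $\mathbb Q\subset R$. So this series equals $w_i(\tau)^m$ for some $w_i\in\tau R[[\tau]]^\times$.

The arc $\alpha_i=(t_i,w_i)$ is therefore a graph $t=h_i(v)$ with $h_i\in vR[[v]]$. By construction,
$$\Phi=\Phi_2\circ g\circ\Phi_1$$
maps $\alpha_i$ to the $i$-th branch of $\Xi$.

If $h_i$ is changed by $O(v^M)$ with $M>n_i$, the image arc changes by $O(\tau^{M-n_i})$. An isolated curve singularity is determined by a finite jet of its equation [GLS, I.2.2], and hence by finite jets of the parametrizations of its branches. Fix $M>\max n_i$ so large that any branches $t=h_i(v)+O(v^M)$ are mapped by $\Phi$ onto a germ isomorphic to $\Xi$.

*2. The curve.* Let $\Sigma'$ be the set of $\sigma\in\mathbf P^2$ such that $(\sigma,Q)$ lies in the closure of the graph of $\Phi$. By (1) we have $\Phi^*\omega=mN\omega$, and this form has no zeros. So $\Phi$ contracts no curve to $Q$, and $\Sigma'$ is finite.

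Apply Lemma 4 to the series $h_i$, now with $A=(\Sigma'\cap T)\cup\{p_1,\dots,p_r\}$, and call the resulting curve $D_1$. Choose $q\in T\setminus D_1$ so that the points of $A$ are $q$-regular, and so that every line joining $q$ to a point of $\Sigma'\setminus C$ is transversal to $C$ and misses $A$. Only finitely many $q$ are excluded.

By Lemmas 5 and 6, there is a $q$-unit $u$, equal to $1+O(t^{M+1})$ on $A$, such that $D_2=S(q,u)(D_1)$ misses $\Sigma'\setminus C$. The curve $D_2$ still has all the properties listed in Lemma 4. Being special, it also misses the non-torsion points of $C$. Thus
$$D_2\cap\Sigma'=\{p_1,\dots,p_r\}.$$

Put $D'=\Phi(D_2)$. At each stage the coordinate $t$ is non-constant on the marked branches, so none of the curves involved is a line through $O$. By Lemma 2, $D'$ is special. Every branch of $D'$ at $Q$ is the image of a branch of $D_2$ at a point of $\Sigma'$, hence of one of the $r$ marked branches. So the germ of $D'$ at $Q$ is isomorphic to $\Xi$. q.e.d.

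**Remark 1.** The proof applies without change when the coefficients in (3) lie in $R$. The curves also lift to any blow-up of $\mathbf P^2$ at points of $C\setminus\{P\}$. So all singularity types occur in the same way for a general del Pezzo surface other than the quadric, with a general anticanonical curve.

## 3. The multiplicities of the rational curves

Every component of a member of $V_k$ is rational, so no member contains $C$. Restriction to $C$ is therefore a finite morphism
$$V_k\longrightarrow|\mathcal O_C(k)|=\mathbf P^{3k-1}$$
of degree $N_k$. The multiplicity $\mu(D)$ is its local degree at $D$.

*Proof of Theorem 2.* Let $\iota:\mathbf P^1\to\mathbf P^2$ be the normalization of $D$, and write $\iota^*C=\sum a_iq_i$. Let $\mathcal M$ be the germ at $\iota$ of the space of genus zero stable maps. It is smooth of dimension $3k-1$, with tangent space $H^0(\mathcal N)$, where $\mathcal N=\iota^*T_{\mathbf P^2}/T_{\mathbf P^1}$. Since $\iota$ is the only such stable map with image $D$, the map $\mathcal M\to(V_k,D)$ is finite and birational.

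A deformation of $\iota$ cuts out, near $q_i$, a divisor $Z_i$ of degree $a_i$ on $C$. So $\mathcal M\to|\mathcal O_C(k)|$ factors through the smooth $(3k-1)$-dimensional variety
$$\mathcal H=\Bigl\{(Z_i)\in\prod\operatorname{Sym}^{a_i}C:\ \sum Z_i\sim kH\Bigr\}.$$
The local degree of $\mathcal H\to|\mathcal O_C(k)|$ at $(a_iP)_i$ is $(3k)!/\prod a_i!$. Let $e(D)$ be the local degree of $\mathcal M\to\mathcal H$. This gives the stated formula for $\mu(D)$.

The number $e(D)$ is the length of the fibre of $\mathcal M\to\mathcal H$. If $\mathcal K$ is the kernel of the differential, then $e(D)\ge1+\dim\mathcal K$, and $e(D)=1$ when $\mathcal K=0$.

Take coordinates $(z,w)$ at $P$ with $C=\{w=0\}$. Local coordinates on $\operatorname{Sym}^{a_i}C$ are the power sums
$$\frac1{2\pi\sqrt{-1}}\oint_{q_i} z^l\,\frac{dw}{w},\qquad 1\le l\le a_i.$$
Integrating by parts, their derivatives along $\xi\in H^0(\mathcal N)$ are
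$$l\cdot\operatorname{Res}_{q_i}\ z^{l-1}\,\frac{\xi(z)\,dw-\xi(w)\,dz}{w}.\tag{5}$$
Up to an invertible function, the fraction in (5) is the global form $\omega_\xi=\omega(\xi,d\iota)$ on $\mathbf P^1$. This form has poles only at the $q_i$, of order at most $a_i$. It vanishes exactly when $\xi$ is a torsion section of $\mathcal N$. So $\mathcal K$ contains the torsion of $\mathcal N$, whose length is $\sum_B(\operatorname{mult}B-1)$.

Now suppose that $\iota$ is an immersion, and let $\xi\in\mathcal K$. If $a_i\ge2$, then $z\circ\iota$ is a coordinate at $q_i$. Hence, for every $i$, the vanishing of (5) shows that $\omega_\xi$ is regular at $q_i$. A regular form on $\mathbf P^1$ is zero, so $\xi=0$. q.e.d.

The Corollary follows by applying Theorem 1 to the branch $(\tau^n,\tau^{n+1})$, which gives $e(D)\ge n$.

Suppose that $P$ is *primitive* for $k$, meaning that $k$ is the least positive integer with $3kP\sim kH$. Then every curve of degree $k$ cutting out $3kP$ is reduced and irreducible, and Theorem 2 gives
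$$N_k=\sum_D\frac{(3k)!}{a_1!\cdots a_r!}\,e(D).$$
For $k=3$, the four curves found in [X] give $12=3+9$. For $k=4$, Takahashi [T] finds $16,10,2,1,1$ curves, whose singularities at $P$ correspond to the contact orders $(12)$, $(11,1)$, $(10,2)$, $(9,3)$, $(10,1,1)$. This agrees with
$$620=16+10\cdot12+2\cdot66+220+132.$$

*Question.* For a general cubic, is $e(D)=1$ whenever $P$ is primitive for the degree of $D$, or whenever $D$ has only one branch at $P$?
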